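\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Empty}[Theorem]{}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calH}{\mathscr{H}}
\newcommand{\calP}{\mathscr{P}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\bdry}{bdry}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}
\newcommand{\claim}[2]{\par\smallskip{\sc Claim \##1.} {\em #2}\par\smallskip}
\newcommand{\cqfd}{\hfill$\blacksquare$\par}

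\begin{document}

\title[Sharp regularity for weighted length]{On the sharp condition for the
regularity of almost minimizing sets in uniformly convex Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which moduli of uniform convexity and which gauges force one
dimensional almost minimizing sets in a Banach space to be locally finite
unions of $C^1$ curves. For the Steiner problem with a H\"older weight the
exact condition is the integrability of $\log\log(1/\delta_X)$, and with a
Lipschitz weight uniform convexity alone suffices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the regularity of shortest networks in a Banach space $X$,
and about how much convexity of the norm this regularity requires. The model
case is the {\em weighted Steiner problem}
\begin{equation*}
(\calP)\begin{cases}
\text{minimize } \int_C w\,d\calH^1\\
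\text{subject to } F\subset C\subset X,\ C \text{ compact and connected},
\end{cases}
\end{equation*}
where $F$ is a finite set with at least two points and $w$ is a positive
continuous function. Outside $F$, its solutions are {\em almost minimizing}: a
modification in a ball of radius $r$ that preserves connectedness cannot divide
the length in that ball by more than $1+\xi(r)$. The gauge $\xi$ reflects the
modulus of continuity of $w$.

Let $X$ be uniformly rotund, with modulus $\delta_X$. According to the main
theorem of Th.~De Pauw, A.~Lemenant and V.~Millot, \cite[Theorem 5.5]{DLM}, an
almost minimizing set is a $C^1$ curve near each of its points of density one,
hence outside a closed $\calH^1$ null set, provided that
\begin{equation}\label{eq.dini}
\sum_{j}\delta_X^{-1}\big(\xi(2^{-j})\big)<\infty\,.
\end{equation}
We replace \eqref{eq.dini} by the weaker {\em chain condition}
\begin{equation}\label{eq.chain}
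\sum_{k}\delta_X^{-1}\Big(\frac{\rho_k}{\rho_{k+1}}\,\xi(\rho_k)\Big)<\infty
\quad\text{for some sequence }\rho_k\downarrow0\,,
\end{equation}
and we describe the set near {\em every} point. It is a locally finite union of
curves which are $C^1$ up to and including their junctions, Theorem~\ref{main}.
Moreover \eqref{eq.chain} cannot be weakened. If it fails, and $\xi(r)/r^2$ is
nonincreasing, then some space with an equivalent modulus contains an almost
minimizing curve that has no tangent at a point of density one,
Theorem~\ref{sharp}.

The gain is most visible for $\xi(r)=r^\alpha$, the gauge of a H\"older weight.
Then \eqref{eq.dini} says that $\log(1/\delta_X)$ is integrable near $0$,
whereas \eqref{eq.chain} says that
\begin{equation}\label{eq.loglog}
\int_0\log\log\frac1{\delta_X(\veps)}\,d\veps<\infty\,.
\end{equation}
Thus the modulus $\veps^2\exp(-\veps^{-b})$ verifies \eqref{eq.dini} only for
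$b<1$, but verifies \eqref{eq.loglog} for all $b>0$. The new threshold is
reached with $\veps^2\exp(-\exp(\veps^{-b}))$ at $b=1$. All these moduli do
occur, up to equivalence.

In Section \ref{sec.3} we show that, in any Banach space and for any Dini
gauge, an almost minimizing set is locally a finite graph. In Euclidean space a
description of this kind is due to F.~Morgan \cite{MOR}, see also
\cite[Section 12]{DAV}. For exact minimizers of unweighted length in metric
spaces, topological regularity was obtained by E.~Paolini and E.~Stepanov
\cite{PS}. Our proof rests on the almost monotonicity formula of \cite{DLM}.

Section \ref{sec.4} contains the regularity theorem. In \cite{DLM} the chords
of the curve are compared from one scale to the next, along a geometric
progression, and each step costs about $\delta_X^{-1}(\xi(r))$. We use a
norming functional to compare a chord at scale $r$ directly with a chord at any
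scale $\rho<r$, at the cost $\delta_X^{-1}(\xi(r)r/\rho)$. When the unit sphere
is very flat, $\delta_X^{-1}$ varies slowly, and one long step costs hardly
more than a short one. For $\xi(r)=r^\alpha$ one can pass from $r$ to
$r^{1+\alpha/2}$ at once, which accounts for the second logarithm in
\eqref{eq.loglog}.

In Section \ref{sec.5} we return to $(\calP)$. We also show that for a
Lipschitz weight no growth condition is needed, so that quasihyperbolic
geodesics are $C^1$ in {\em every} uniformly rotund space. This was known when
$\log(1/\delta_X)$ is integrable \cite[Section 6]{DLM}; see also
J.~V\"ais\"al\"a \cite{VAI13}, who treats a class of spaces containing $L_p$,
$1<p<\infty$. The smoothness theorems of A.~Rasila and J.~Talponen \cite{RT},
and their refinement with X.~Zhang \cite{RTZ}, assume a modulus of power type.
Geodesics of H\"older continuous Finsler metrics on manifolds were studied by
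A.~Lytchak and A.~Yaman \cite{LY}.

The last two sections concern necessity. In Section \ref{sec.6} we deal with
general gauges by renorming a Hilbert space. In Section \ref{sec.7}, given a
modulus that violates \eqref{eq.loglog}, we build a normed {\em plane} with an
equivalent modulus and, for each $\alpha<1$, an $\alpha$-H\"older weight for
which the unique solution of $(\calP)$ is an infinite spiral,
Theorem~\ref{spiral}. Necessity is always meant for the class of all spaces
with a given modulus; an individual space may behave better, compare
\cite[Theorem 7.7]{DLM}. We do not know whether planar examples exist for all
the gauges of Section~\ref{sec.6}.

\section{Preliminaries}

\begin{Empty}[The ambient space]
The Banach space $X$ is real and $\dim X\geq2$. We write $U(x,r)$ and $B(x,r)$
for open and closed balls, $B_X$ and $S_X$ for the closed unit ball and the
unit sphere, and $[x,y]$ for line segments. The space is arbitrary in
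Section~\ref{sec.3} and uniformly rotund in Sections \ref{sec.4} and
\ref{sec.5}. In Sections \ref{sec.6} and \ref{sec.7} it is part of the
construction.
\end{Empty}

\begin{Empty}[Continua and curves]\label{continua}
A {\em continuum} is a nonempty compact connected set. A {\em curve} $\Gamma$
is a homeomorphic image of $[0,1]$, and $\mathring\Gamma$ is $\Gamma$ without
its endpoints. We call $\Gamma$ a {\em $C^1$ curve} if it has finite length and
its arclength parametrization is continuously differentiable, endpoints
included. Every connected set $W$ satisfies $\calH^1(W)\geq\diam W$.

Let $C$ be a continuum with $\calH^1(C)<\infty$. It is a Lipschitz image of
$[0,1]$, see \cite{AO}. Hence it is locally connected, and any two of its
points are joined by a curve in $C$. By Eilenberg's inequality
\cite[2.10.25]{FED}, $C\cap\bdry B(x,\rho)$ is finite for almost all $\rho$. A
curve $\Gamma\subset C$ is {\em free} if $\mathring\Gamma$ is relatively open
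in $C$; its subcurves are then free as well. We use two constructions.
\begin{enumerate}
\item[(I)] {\em If $O\neq\emptyset$ is relatively open in $C$, and a continuum
$S\subset X$ contains the boundary of $O$ relative to $C$, then
$(C\setminus O)\cup S$ is a continuum.} Indeed, a curve in $C$ from a point of
$C\setminus O$ to a point of $O$ reaches this boundary before it enters $O$.
\item[(II)] {\em If $P\subset C$ is finite and $\card P\geq2$, there is a
continuum $T$, with $P\subset T\subset C$, that is the union of finitely many
curves, called edges. Two edges can meet only at common endpoints, and no point
of $P$ is interior to an edge.} One joins the points of $P$ one at a time to
the set already built, stopping at the first contact, and then subdivides.
\end{enumerate}
\end{Empty}

\begin{Empty}[Gauges and almost minimizing sets]
We follow the terminology of \cite{DLM}. A {\em gauge} is a nondecreasing
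$\xi:(0,\infty)\to[0,\infty)$ with $\xi(0+)=0$. It is {\em Dini} if
$\zeta(r)=\int_0^r\xi(\rho)\rho^{-1}d\rho$ is finite. A {\em competitor} for a
continuum $C$ in a closed ball $B$ is a continuum $C'$ with
$C'\setminus B=C\setminus B$. A continuum $C$ of finite length is
{\em $(\xi,r_0)$ almost minimizing} in the open set $U$ if
\begin{equation*}
\calH^1(C\cap B(x,r))\leq(1+\xi(r))\,\calH^1(C'\cap B(x,r))
\end{equation*}
whenever $x\in C$, $0<r\leq r_0$, $B(x,r)\subset U$, and $C'$ is a competitor
in $B(x,r)$.

If moreover $\xi$ is Dini, the almost monotonicity formula
\cite[Theorem 4.7]{DLM} gives
\begin{equation}\label{eq.mono}
\frac{\calH^1(C\cap B(x,r))}{r}\leq
e^{\zeta(R)}\,\frac{\calH^1(C\cap B(x,R))}{R}
\end{equation}
for $x\in C$, $0<r\leq R\leq r_0$ and $B(x,R)\subset U$. It is stated there for
separable spaces, and the general case follows on passing to the closed linear
span of $C$. The {\em density} of $C$ at $x$ is
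$\lim_{r\to0}\calH^1(C\cap B(x,r))/(2r)$.
\end{Empty}

\begin{Empty}[Straight maps]
We say $\gamma:[a,b]\to X$ is {\em $\xi$ straight} if
\begin{equation*}
(1-\xi(t-s))(t-s)\leq\|\gamma(t)-\gamma(s)\|\leq t-s
\qquad\text{for } a\leq s<t\leq b\,.
\end{equation*}
For $I=[s,t]$ we write $|I|=t-s$ and $\triangle_I=(\gamma(t)-\gamma(s))/(t-s)$.
\end{Empty}

\begin{Empty}[Moduli]\label{moduli}
A {\em modulus} is a function $\delta:(0,2]\to(0,\infty)$ such that
$\delta(\veps)/\veps$ is nondecreasing. It is {\em admissible} if
$\delta(\veps)/\veps^2$ is nondecreasing. We put $\delta^{-1}(0)=0$ and, for
$t>0$, $\delta^{-1}(t)=\sup\{\veps\in(0,2]:\delta(\veps)\leq t\}$. This is a
gauge bounded by $2$, and
\begin{equation}\label{eq.sub}
\delta^{-1}(\lambda t)\leq\lambda\,\delta^{-1}(t)\qquad\text{for }\lambda\geq1\,.
\end{equation}
We write $\delta_1\succeq\delta_2$ if there is $0<c\leq1$ with
$\delta_1(\veps)\geq c\,\delta_2(c\veps)$ for all $\veps$. In that case
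$\delta_1^{-1}\leq c^{-2}\delta_2^{-1}$. The moduli are {\em equivalent} if
also $\delta_2\succeq\delta_1$.

The space $X$ is {\em uniformly rotund} (or uniformly convex) if
\begin{equation*}
\delta_X(\veps)=\inf\big\{1-\tfrac12\|x+y\| : x,y\in B_X,\ \|x-y\|\geq\veps\big\}
\end{equation*}
is positive for $0<\veps\leq2$. The infimum is unchanged if $x,y$ range over
$S_X$, and $\delta_X$ is a modulus in our sense, \cite[Section 1.e]{LT}. By a
theorem of T.~Figiel \cite{FIG}, $\delta_X$ is equivalent to an admissible
modulus. Admissibility is therefore no restriction in Sections \ref{sec.6} and
\ref{sec.7}.
\end{Empty}

\begin{Empty}[The chain condition]\label{chain}
Given a modulus $\delta$ and a gauge $\xi$, we define
\begin{equation*}
\omega(r)=\inf\bigg\{\sum_{k=0}^\infty
\delta^{-1}\Big(\frac{\rho_k}{\rho_{k+1}}\,\xi(\rho_k)\Big):
r=\rho_0>\rho_1>\cdots,\ \lim_k\rho_k=0\bigg\}\,.
\end{equation*}
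Such sequences are called {\em chains}. The pair $(\delta,\xi)$ verifies the
{\em chain condition} if $\omega(r)<\infty$ for some $r$, and hence for all
$r$, as $\delta^{-1}\leq2$. By \ref{moduli}, the condition is unaffected if
$\xi$ is multiplied by a positive constant or $\delta$ is replaced by an
equivalent modulus.
\end{Empty}

\begin{Lemma}\label{calculus}
Let $\delta$ be a modulus and $\xi$ a gauge.
\begin{enumerate}
\item[(A)] If $(\delta,\xi)$ verifies the chain condition, then $\omega$ is a
gauge and $\xi$ is Dini;
\item[(B)] $\omega(r)\leq3\int_0^{2r}\delta^{-1}(\xi(\rho))\rho^{-1}d\rho$;
\item[(C)] If $\xi(r)=r^\alpha$ with $\alpha>0$, and $A>1$, then the chain
condition is equivalent to each of
\begin{equation*}
\sum_{k=0}^\infty\delta^{-1}\big(\exp(-A^k)\big)<\infty\,,\qquad
\int_0\log\log\frac1{\delta(\veps)}\,d\veps<\infty\,.
\end{equation*}
\end{enumerate}
\end{Lemma}

\begin{proof}
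(A) Consider a chain with finite sum. If $\rho_{k+1}<r\leq\rho_k$, the sum of
the chain $r,\rho_{k+1},\rho_{k+2},\ldots$ is at most the tail of the original
sum from index $k$ on. Thus $\omega$ is nondecreasing and $\omega(0+)=0$. Since
$\delta^{-1}(t)\geq\min\{2,2t/\delta(2)\}$, the series
$\sum_k\xi(\rho_k)\rho_k/\rho_{k+1}$ converges. Its $k$-th term dominates
$\int_{\rho_{k+1}}^{\rho_k}\xi(\rho)\rho^{-1}d\rho$.

(B) Take $\rho_k=2^{-k}r$, and use \eqref{eq.sub} and $2/\log2<3$.

(C) As $\delta^{-1}(t)$ is the measure of $\{\delta\leq t\}$, the series equals
\begin{equation*}
\int_0^2\card\{k\geq0:A^k\leq\log(1/\delta(\veps))\}\,d\veps\,.
\end{equation*}
So the two displayed conditions are equivalent, whatever $A>1$. If they hold,
take $A=1+\alpha/2$ and $\rho_k=\exp(-2A^k/\alpha)$. Then
$\xi(\rho_k)\rho_k/\rho_{k+1}=\exp(-A^k)$, and the chain has finite sum.
Conversely, a chain with finite sum satisfies
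$\rho_{k+1}\geq\rho_k^{1+\alpha}$ for large $k$. Hence
$\xi(\rho_k)\geq\exp(-(2+\alpha)^k)$ for large $k$, and the series converges
for $A=2+\alpha$.
\end{proof}

\section{The finite structure of almost minimizing sets in arbitrary Banach spaces}
\label{sec.3}

\begin{Empty}[Standing hypotheses]
The Banach space $X$ is arbitrary. The continuum $C\subset X$ has more than one
point and is $(\xi,r_0)$ almost minimizing in $U$.
\end{Empty}

\begin{Lemma}\label{additive}
Assume that:
\begin{enumerate}
\item[(A)] $x\in C$, $0<r\leq r_0$, $B(x,r)\subset U$;
\item[(B)] $\calH^1(C\cap B(x,r))\leq Mr$.
\end{enumerate}
Then:
\begin{enumerate}
\item[(C)] $\calH^1(C)\leq\calH^1(C')+Mr\xi(r)$ for every competitor $C'$ in
$B(x,r)$;
\item[(D)] If a free curve $\Gamma\subset C$ of length $r$ has endpoints $x$
and $y$, then $\|x-y\|\geq(1-M\xi(r))r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Conclusion (C) is trivial if $\calH^1(C'\cap B(x,r))\geq Mr$, and otherwise
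follows from the definition. For (D), apply (C) to
$C'=(C\setminus\mathring\Gamma)\cup[x,y]$, which is a competitor by
\ref{continua}(I).
\end{proof}

\begin{Theorem}[Finite structure]\label{structure}
Assume that $\xi$ is Dini and $x_0\in C\cap U$. There exist an integer
$N\geq2$, a number $M\geq1$, and free curves $\Gamma_1,\ldots,\Gamma_N$ such
that:
\begin{enumerate}
\item[(A)] The $\Gamma_i$ have $x_0$ as an endpoint and are otherwise disjoint,
and their union is a neighborhood of $x_0$ in $C$;
\item[(B)] The arclength parametrization of each $\Gamma_i$ is $M\xi$ straight,
and if $N=2$ so is that of $\Gamma_1\cup\Gamma_2$;
\item[(C)] The density of $C$ at $x_0$ is $N/2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Fix a finite $R\leq r_0$ with $B(x_0,2R)\subset U$. By \eqref{eq.mono} there is
$M\geq1$ such that \ref{additive} applies for all $x\in C\cap B(x_0,R)$ and
$0<r\leq R$. Choose $0<\rho\leq R/2$ so that $M\xi(2\rho)<1$,
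$C\not\subset B(x_0,\rho)$, and $P=C\cap\bdry B(x_0,\rho)$ is finite. Let $T$
be given by \ref{continua}(II) for the set $P\cup\{x_0\}$. By
\ref{continua}(I),
\begin{equation*}
K=(C\setminus U(x_0,\rho))\cup T
\end{equation*}
is a continuum contained in $C$.

We claim that $K=C$. Otherwise let $W$ be a component of $C\setminus K$. Since
$C$ is locally connected, $W$ is relatively open and its relative boundary lies
in $K$. Thus $C\setminus W=(C\setminus W)\cup K$ is a continuum. The set $W$ is
not a singleton and lies in $U(x_0,\rho)$, so $d=\diam W$ satisfies
$0<d\leq2\rho$. For any $x\in W$, the set $C\setminus W$ is a competitor in
$B(x,d)$, and \ref{additive}(C) gives the contradiction
\begin{equation*}
d\leq\calH^1(W)\leq Md\,\xi(d)<d\,.
\end{equation*}

Hence $C$ and $T$ coincide in $U(x_0,\rho)$. Let $\Gamma_1,\ldots,\Gamma_N$ be
initial pieces, of length less than $\rho$, of the edges issuing from $x_0$.
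They are free and (A) holds. If $N=2$, their union is free too. Conclusion (B)
is \ref{additive}(D) applied to subcurves, and (C) follows from (A) and (B).
Finally, suppose $N=1$. Removing from $C$ the half open initial piece of
$\Gamma_1$ of length $t$ yields a competitor in $B(x_0,t)$. Thus
$t\leq Mt\xi(t)$, which is false for small $t$.
\end{proof}

\section{The comparison of chords at distant scales and a regularity theorem}
\label{sec.4}

\begin{Empty}[Standing hypotheses]
The space $X$ is uniformly rotund, and $\omega$ is associated with
$(\delta_X,\xi)$ as in \ref{chain}.
\end{Empty}

\begin{Lemma}[Comparison of chords]\label{chords}
If $\gamma:[a,b]\to X$ is $\xi$ straight and $J\subset I\subset[a,b]$ are
nondegenerate compact intervals, then
\begin{equation*}
\|\triangle_I-\triangle_J\|\leq
\delta_X^{-1}\Big(\frac{|I|}{|J|}\,\xi(|I|)\Big)\,.
\end{equation*}
\end{Lemma}

\begin{proof}
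Choose $f\in X^*$ with $\|f\|=1$ and $f(\triangle_I)=\|\triangle_I\|$. The
function $t\mapsto t-f(\gamma(t))$ is nondecreasing, so its increment over $J$
is at most its increment over $I$:
\begin{equation*}
|J|\,(1-f(\triangle_J))\leq|I|\,(1-f(\triangle_I))\leq|I|\,\xi(|I|)\,.
\end{equation*}
Therefore
$1-\frac12\|\triangle_I+\triangle_J\|\leq1-\frac12f(\triangle_I+\triangle_J)
\leq\xi(|I|)|I|/|J|$. Since $\triangle_I,\triangle_J\in B_X$, the conclusion
follows from the definition of $\delta_X$.
\end{proof}

\begin{Proposition}\label{straight}
Assume that $(\delta_X,\xi)$ verifies the chain condition, that $M\geq1$, and
that $\gamma:[a,b]\to X$ is $M\xi$ straight. Then $\gamma$ is $C^1$ on $[a,b]$,
$\|\gamma'\|\equiv1$, and
\begin{equation*}
\|\gamma'(t)-\gamma'(s)\|\leq2M\omega(t-s)\qquad\text{for } a\leq s<t\leq b\,.
\end{equation*}
\end{Proposition}

\begin{proof}
Let $J\subset I$ and let $\{\rho_j\}$ be a chain with $\rho_0=|I|$. Choose $k$
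with $\rho_{k+1}<|J|\leq\rho_k$, and intervals
$J\subset I_k\subset\cdots\subset I_0=I$ with $|I_j|=\rho_j$. We apply
\ref{chords} and \eqref{eq.sub} to each consecutive pair, add the results, and
take the infimum over chains. This gives
\begin{equation}\label{eq.cauchy}
\|\triangle_I-\triangle_J\|\leq M\omega(|I|)\,.
\end{equation}
If $I$ and $I'$ contain $t$ and have length at most $h$, comparing both with
$I\cup I'$ gives $\|\triangle_I-\triangle_{I'}\|\leq2M\omega(2h)$. As
$\omega(0+)=0$ and $X$ is complete, $\gamma'(t)$ exists. It has norm one by
straightness. Shrinking $J$ to a point in \eqref{eq.cauchy}, we get
$\|\triangle_I-\gamma'(t)\|\leq M\omega(|I|)$ for all $t\in I$. It remains to
use this at both endpoints of $I=[s,t]$.
\end{proof}

\begin{Theorem}[$C^1$ regularity at every point]\label{main}
Assume that:
\begin{enumerate}
\item[(A)] $C\subset X$ is a continuum with more than one point, $U\subset X$
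is open, $0<r_0<\infty$, $x_0\in C\cap U$;
\item[(B)] $\xi$ is a gauge and {\bf $(\delta_X,\xi)$ verifies the chain
condition};
\item[(C)] $C$ is $(\xi,r_0)$ almost minimizing in $U$.
\end{enumerate}
Then:
\begin{enumerate}
\item[(D)] The density of $C$ at $x_0$ is $N/2$ for an integer $N\geq2$, and a
neighborhood of $x_0$ in $C$ is the union of $N$ curves of class $C^1$ that
start at $x_0$ and are otherwise disjoint. The derivatives of their arclength
parametrizations $\gamma_i$ admit a multiple of $\omega$ as a modulus of
continuity;
\item[(E)] If $N=2$, the two curves form a single $C^1$ curve. The points of
$C\cap U$ at which $N\geq3$ have no accumulation point in $U$;
\item[(F)] The unit vectors $v_i=\gamma_i'(0)$ are pairwise distinct, and
$\bigcup_i[0,v_i]$ is a shortest continuum containing them;
\item[(G)] If $B(x_0,r_0)\subset U$ and
$e^{\zeta(r_0)}\calH^1(C\cap B(x_0,r_0))\leq\frac52r_0$, there is a $C^1$ curve
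$\Gamma$ with $C\cap B(x_0,r_0/40)\subset\Gamma\subset C$ whose arclength
parametrization satisfies $\|\gamma'(t)-\gamma'(s)\|\leq6\,\omega(t-s)$ for
$s<t$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
We compare this with \cite[Theorem 5.5]{DLM}.
\begin{enumerate}
\item[(A)] By \ref{calculus}(B), condition \eqref{eq.dini} implies hypothesis
(B), and conclusion (G) then contains the estimate with universal constants
obtained there.
\item[(B)] For $\delta(\veps)=\veps^p$ the two conditions agree, because
$(\lambda t)^{1/p}\geq p^{-1}t^{1/p}\log\lambda$. For such moduli what is new
here is the description of the singular points, together with the optimality of
\eqref{eq.dini} that results from \ref{sharp}.
\end{enumerate}
\end{Remark}

\begin{proof}[Proof of Theorem \ref{main}]
The gauge $\xi$ is Dini by \ref{calculus}(A). Thus (D) and the first assertion
of (E) follow from \ref{structure} and \ref{straight}. Every point of $C$ close
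to $x_0$ and distinct from it is interior to a free curve, so $N=2$ there. As
$x_0$ is arbitrary and $C$ is closed, (E) is proved.

We turn to (F). Let $S$ be a continuum containing $v_1,\ldots,v_N$, and choose
$\lambda\geq1$ with $S\subset B(0,\lambda)$. For small $t>0$, \ref{continua}(I)
shows that
\begin{equation*}
\Big(C\setminus\bigcup_i\gamma_i([0,t))\Big)\cup(x_0+tS)\cup
\bigcup_i\,[\gamma_i(t),x_0+tv_i]
\end{equation*}
is a competitor in $B(x_0,\lambda t)$. By \ref{additive}(C),
$Nt\leq t\calH^1(S)+o(t)$, whence $\calH^1(S)\geq N$. This proves that
$\bigcup_i[0,v_i]$ is shortest. If two of the $v_i$ were equal, its length
would be at most $N-1$, which is impossible.

We finally prove (G). For $x\in C\cap B(x_0,r_0/10)$ and $r\leq R=9r_0/10$,
inequality \eqref{eq.mono} yields
\begin{equation}\label{eq.three}
\calH^1(C\cap B(x,r))\leq\tfrac{25}{9}\,r<3r\,.
\end{equation}
Hence $N=2$ at each point of $C\cap U(x_0,r_0/10)$, and this set is a one
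dimensional manifold without boundary. None of its components is compact.
Indeed a compact component would be open and closed in $C$, hence equal to $C$,
and $\{x_0\}$ would be a competitor in $B(x_0,r_0)$. So each component is an
open arc of finite length whose two ends tend to $\bdry B(x_0,r_0/10)$. If it
meets $B(x_0,r_0/40)$, its length is at least $3r_0/20$. By \eqref{eq.three}
there is only one such component. Let $\Gamma$ be a curve in it that contains
the compact set $C\cap B(x_0,r_0/40)$. Then $\Gamma$ is free and shorter than
$3r_0/10$. By \eqref{eq.three} and \ref{additive}(D) its arclength
parametrization is $3\xi$ straight, and \ref{straight} completes the proof.
\end{proof}

\section{Application to weighted length and to the quasihyperbolic distance}
\label{sec.5}

\begin{Empty}[Standing hypotheses]
The space $X$ is uniformly rotund, $D\subset X$ is open, and
$w:D\to(0,\infty)$ is continuous. A {\em $w$ geodesic} is a curve
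$\Gamma\subset D$ of finite length that minimizes $\int_\Gamma w\,d\calH^1$
among such curves with the same endpoints. By \ref{continua} it then also
minimizes among the continua of finite length in $D$ that contain these
endpoints.
\end{Empty}

\begin{Theorem}\label{geodesic}
Assume that:
\begin{enumerate}
\item[(A)] $\Gamma$ is a $w$ geodesic with arclength parametrization $\gamma$;
\item[(B)] $\xi$ is a gauge, $a>0$, and on some neighborhood of $\Gamma$ one
has $w\geq a$ and $|w(x)-w(y)|\leq\xi(\|x-y\|)$ for $x\neq y$.
\end{enumerate}
Then:
\begin{enumerate}
\item[(C)] If $(\delta_X,\xi)$ verifies the chain condition, $\Gamma$ is a
$C^1$ curve;
\item[(D)] If $\xi(r)=\Lambda r$, then $\Gamma$ is a $C^1$ curve {\bf whatever
the modulus $\delta_X$}. If in addition $\delta_X(\veps)\geq c\,\veps^p$ with
$c>0$, then $\gamma'$ is H\"older continuous of exponent $1/(p-1)$.
\end{enumerate}
\end{Theorem}

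\begin{proof}
(C) Let $h=t-s>0$ be small, $x=\gamma(s)$, and $d=\|\gamma(t)-x\|\leq h$.
Replacing $\gamma([s,t])$ by its chord gives
$(w(x)-\xi(h))h\leq(w(x)+\xi(h))d$, whence $h-d\leq2a^{-1}\xi(h)h$. So $\gamma$
is $2a^{-1}\xi$ straight on short intervals, and \ref{straight} applies.

(D) We use a derivative free form of the classical variation behind the
Weierstrass--Erdmann corner condition. Since $X$ is reflexive, it has the
Radon--Nikod\'ym property \cite{DU}. Thus $\gamma$ is the integral of
$\gamma'$, which exists and has norm one on a set $E$ of full measure. Fix
$s<t$ in $E$ with $\veps=\|\gamma'(t)-\gamma'(s)\|>0$. For small $h>0$ put
\begin{equation*}
I=[s,s+h]\,,\qquad J=[t-h,t]\,,\qquad z=\tfrac h2(\triangle_J-\triangle_I)\,.
\end{equation*}
We replace $\gamma([s,t])$ by
\begin{equation*}
[\gamma(s),\gamma(s+h)+z]\,\cup\,\big(\gamma([s+h,t-h])+z\big)\,\cup\,
[\gamma(t-h)+z,\gamma(t)]\,.
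\end{equation*}
Both segments have length $\frac h2\|\triangle_I+\triangle_J\|$. The
translation increases the weighted length of the middle piece by at most
$\Lambda\|z\|(t-s)$. Minimality therefore gives
\begin{equation*}
\big(w(\gamma(s))+w(\gamma(t))\big)\,h\,
\big(1-\tfrac12\|\triangle_I+\triangle_J\|\big)\leq\Lambda\|z\|(t-s)+O(h^2)\,.
\end{equation*}
Dividing by $h$ and letting $h\to0$, we obtain
\begin{equation}\label{eq.lip}
\delta_X(\veps)\leq\frac{\Lambda}{4a}\,\veps\,(t-s)\,.
\end{equation}
As $\veps\leq2$, it follows that $\veps\leq\delta_X^{-1}(\Lambda(t-s)/(2a))$.
So $\gamma'$ is uniformly continuous on $E$, and $\gamma$ is $C^1$. The last
assertion is read off \eqref{eq.lip}.
\end{proof}

\begin{Corollary}\label{steiner}
Let $D=X$. Every solution of $(\calP)$ is a finite union of $C^1$ curves that
meet only at their endpoints, in each of the following cases:
\begin{enumerate}
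\item[(A)] $w$ admits a modulus of continuity $\xi$ for which
$(\delta_X,\xi)$ verifies the chain condition;
\item[(B)] $w$ is H\"older continuous and \eqref{eq.loglog} holds;
\item[(C)] $w$ is Lipschitz.
\end{enumerate}
\end{Corollary}

\begin{proof}
A solution $C$ has finite length. Let $T\subset C$ be given by
\ref{continua}(II) with $P=F$. Minimality implies $\calH^1(C\setminus T)=0$. A
component of $C\setminus T$ would have positive diameter, so $C=T$. By
\ref{continua}(I), an edge can be replaced by any curve with the same
endpoints. Hence each edge is a $w$ geodesic, and we apply \ref{geodesic} and
\ref{calculus}(C).
\end{proof}

\begin{Empty}[Quasihyperbolic geodesics]
Let $D\neq X$ and $w=1/\dist(\cdot,X\setminus D)$. Near any compact subset of
$D$ this weight is Lipschitz and bounded away from zero. By \ref{geodesic}(D),
{\em every quasihyperbolic geodesic in a uniformly rotund space is a $C^1$
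curve, endpoints included.} For a modulus of power type $p$ we get the H\"older
exponent $1/(p-1)$, in place of the exponent $1/p$ of \cite{DLM}. For $p=2$
this is the $C^{1,1}$ regularity proved by G.~Martin \cite{MAR} in Euclidean
spaces and by J.~V\"ais\"al\"a \cite{VAI07} in Hilbert spaces.
\end{Empty}

\section{Necessity of the chain condition in renormed Hilbert spaces}
\label{sec.6}

\begin{Empty}[Standing hypotheses]
We are given an admissible modulus $\delta$, and we let
$q(\veps)=\delta(\veps)/\veps^2$. Multiplying $\delta$ by a constant, we assume
$q(2)=1$. We set $q=1$ on $[2,\infty)$.
\end{Empty}

\begin{Theorem}\label{sharp}
There is a Banach space $X$, isomorphic to $\ell_2$, with $\delta_X$ equivalent
to $\delta$ and with the following property. Assume that:
\begin{enumerate}
\item[(A)] $\xi$ is a gauge and $\xi(r)/r^2$ is nonincreasing;
\item[(B)] $(\delta,\xi)$ does not verify the chain condition.
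\end{enumerate}
Then there is a curve $\Gamma\subset X$ such that:
\begin{enumerate}
\item[(C)] $\Gamma$ is $(\xi,\infty)$ almost minimizing in the complement of
its endpoints;
\item[(D)] $0\in\mathring\Gamma$, the density of $\Gamma$ at $0$ is one, and
neither half of $\Gamma$ has a tangent at $0$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Hypothesis (A) holds for every concave gauge. The point of the construction is
to make the unit sphere as flat as $\delta$ permits along a whole arc. To this
end we prescribe the arc together with its supporting hyperplanes. The
corresponding interpolation problem for smooth convex bodies is treated by
D.~Azagra and C.~Mudarra \cite{AM}; we do not use their results.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{sharp}]
Define the even convex function
\begin{equation*}
\Phi(t)=\int_0^{|t|}(|t|-s)\,q(s)\,ds=t^2\int_0^1(1-u)\,q(u|t|)\,du\,.
\end{equation*}
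Its derivative is $1$-Lipschitz and vanishes at $0$. Since $q$ is
nondecreasing,
\begin{equation}\label{eq.Phi}
\tfrac12\delta(t/2)\leq\Phi(t)\leq\tfrac12\delta(t)\quad(0<t\leq2)\,,\qquad
\Phi(\lambda t)\leq\lambda^2\Phi(t)\quad(0\leq\lambda\leq1,\ t\in\R)\,.
\end{equation}
Also $\Phi'(t)/t$ is nondecreasing for $t>0$, so $u\mapsto\Phi(\sqrt u)$ is
convex, and hence superadditive. By the parallelogram law, any Hilbert norm
$|\cdot|_H$ then satisfies the Clarkson type inequality
\begin{equation}\label{eq.clarkson}
\Phi\big(\tfrac12|x+y|_H\big)+\Phi\big(\tfrac12|x-y|_H\big)\leq
\tfrac12\Phi(|x|_H)+\tfrac12\Phi(|y|_H)\,.
\end{equation}
Let $H=W^{1,2}(0,1)$, with $|x|_H^2=\frac19\int_0^1(x^2+(x')^2)$. For
$\theta\in[0,1]$ define $v_\theta\in H$ by $v_\theta(u)=1-\Phi(u-\theta)$. Then
\begin{equation*}
\tfrac12\leq v_\theta\leq1\,,\qquad|v_\theta|_H\leq\tfrac12\,,\qquad
|v_\theta-v_{\theta'}|_H\leq|\theta-\theta'|\,.
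\end{equation*}

\claim{1}{There is an equivalent norm $\|\cdot\|$ on $H$ such that
$\|v_\theta\|=1$ and $|x(\theta)|\leq\|x\|$ for all $\theta\in[0,1]$ and
$x\in H$, and such that the modulus of $X=(H,\|\cdot\|)$ is equivalent to
$\delta$.}

Put
\begin{equation*}
G(x)=\sup\big\{\sigma x(\theta)+\Phi(|\sigma x-v_\theta|_H):
\theta\in[0,1],\ \sigma=\pm1\big\}\,.
\end{equation*}
This function is even, convex, and Lipschitz on bounded sets. Moreover
$G(0)<1$, and $G(x)\geq\Phi(|x|_H-\frac12)$ when $|x|_H\geq\frac12$. Thus
$\{G\leq1\}$ is the unit ball $B_X$ of an equivalent norm, and $G=1$ on $S_X$.
From $|x(\theta)|\leq G(x)$ we get $|x(\theta)|\leq\|x\|$. For $x=v_{\theta'}$,
the terms with $\sigma=1$ are at most
$1-\Phi(\theta-\theta')+\Phi(\theta-\theta')=1$, and those with $\sigma=-1$ are
at most $-\frac12+\Phi(1)\leq0$. Hence $\|v_{\theta'}\|\leq1$, with equality
because $v_{\theta'}(\theta')=1$.

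Let $x,y\in B_X$ and $z=(x+y)/2$. Applying \eqref{eq.clarkson} to
$\sigma x-v_\theta$ and $\sigma y-v_\theta$ gives
$G(z)\leq1-\Phi(\frac12|x-y|_H)$. The point $z$ is at distance $1-\|z\|$ from
$S_X$. If $\Lambda$ is a Lipschitz constant of $G$ on $B_X$ for $\|\cdot\|$, we
infer that $\Phi(\frac12|x-y|_H)\leq\Lambda(1-\|z\|)$. By \eqref{eq.Phi},
$\delta_X\succeq\delta$. In the other direction, evaluation at $0$ and at $1$
gives
\begin{equation*}
1-\tfrac12\|v_0+v_\theta\|\leq\tfrac12\Phi(\theta)\,,\qquad
\|v_\theta-v_0\|\geq\Phi(1)-\Phi(1-\theta)\geq\theta\,\Phi(1)\,.
\end{equation*}
So $\delta_X(\theta\Phi(1))\leq\delta(\theta)$ for $0<\theta\leq1$, and
$\delta\succeq\delta_X$.\cqfd

Now let $\xi$ verify (A) and (B). Note that (B) forces $\xi>0$.

\claim{2}{There is a continuous nonincreasing $g:(0,1]\to[0,\infty)$ with
$g(0+)=\infty$ such that, whenever $-t\leq s<t\leq1$,
\begin{equation*}
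\int_s^t\Phi\big(g(|\rho|)-g(t)\big)\,d\rho\leq2048\,(t-s)\,\xi(t-s)\,.
\end{equation*}}

Let $\Phi^{-1}$ be the inverse of $\Phi$ on $[0,\infty)$. For integers
$0\leq i<j$ we set
\begin{equation*}
c_{i,j}=\Phi^{-1}\big(2^{(j-i)/2}\xi(2^{-i})\big)\,,\qquad g_0=0\,,\qquad
g_j=\min_{0\leq i<j}(g_i+c_{i,j})\,.
\end{equation*}
As $c_{i,j}$ increases with $j$, the sequence $\{g_j\}$ is nondecreasing.
Suppose it is bounded. Attach each $j\geq1$ to an index $i$ that achieves the
minimum. This defines an infinite tree rooted at $0$. Each $i$ has finitely
many children, because $c_{i,j}\to\infty$ as $j\to\infty$. K\"onig's lemma
provides an infinite branch $0=j_0<j_1<\cdots$, and
$\sum_kc_{j_k,j_{k+1}}=\sup_jg_j<\infty$. Consider the chain
$\rho_{2k}=2^{-j_k}$, $\rho_{2k+1}=\sqrt{\rho_{2k}\rho_{2k+2}}$. Since
$\delta^{-1}\leq\Phi^{-1}$, its terms of index $2k$ and $2k+1$ in \ref{chain}
are both at most $c_{j_k,j_{k+1}}$. This contradicts (B). Hence $g_j\to\infty$.

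Let $g(2^{-j})=g_j$, with $g$ affine in between. Given $0<\rho\leq t\leq1$,
choose $i\leq j$ with $2^{-i-1}<t\leq2^{-i}$ and $2^{-j}\leq\rho<2^{1-j}$. By
(A), $\xi(2^{-i})\leq4\xi(t)$, and so
\begin{equation*}
\Phi(g(\rho)-g(t))\leq\Phi(g_j-g_i)\leq2^{(j-i)/2}\xi(2^{-i})
\leq8\sqrt{t/\rho}\;\xi(t)\,.
\end{equation*}
The integral over $[-t,t]$ is thus at most $32\,t\,\xi(t)$. By (A), this proves
the claim when $t-s\geq t/4$. When $t-s<t/4$ we have
$[s,t]\subset[2^{-i-2},2^{-i}]$, and on this interval
$|g'|\leq4t^{-1}\Phi^{-1}(6\xi(t))$. By \eqref{eq.Phi} and (A), the integrand
is then at most $96\,(t-s)^2t^{-2}\xi(t)\leq96\,\xi(t-s)$.\cqfd

Define $\eta,\lambda>0$ by $2048\lambda^2=\eta=(64(1+\xi(2)))^{-1}$. For
$|t|\leq1$ let
\begin{equation*}
\theta(t)=\dist(\lambda g(|t|),2\Z)\quad(t\neq0)\,,\qquad
\gamma(t)=\int_0^tv_{\theta(\rho)}\,d\rho\,.
\end{equation*}
If $-t\leq s<t$, evaluation at the point $\theta(t)$ gives, by \eqref{eq.Phi}
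and Claim \#2,
\begin{equation}\label{eq.eval}
\big(\gamma(t)-\gamma(s)\big)(\theta(t))
=t-s-\int_s^t\Phi(\theta(t)-\theta(\rho))\,d\rho
\geq(1-\eta\,\xi(t-s))(t-s)\,.
\end{equation}
Since $\gamma$ is odd, it is $\eta\xi$ straight. In particular
$\|\gamma(t)-\gamma(s)\|\geq|t-s|/2$, the map $\gamma$ is the arclength
parametrization of a curve $\Gamma$, and the density of $\Gamma$ at $0$ is one.
By \eqref{eq.eval} with $s=0$ and uniform rotundity,
$\gamma(t)/t-v_{\theta(t)}\to0$ as $t\downarrow0$. Now $\theta(t)$ takes both
values $0$ and $1$ for arbitrarily small $t$, and $v_0\neq\pm v_1$. This
proves~(D).

It remains to prove (C). Let $B$ be a closed ball of radius $r$, centered on
$\Gamma$, that misses the endpoints. Then $r\leq1$ and
$\calH^1(\Gamma\cap B)\geq2r$. Let $s<t$ be the first and last parameters at
which $\gamma$ lies in $B$, so that $t-s\leq4r$. Let $C'$ be a competitor in
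$B$. Collapsing $\gamma([-1,s])$ to $\gamma(s)$ and $\gamma([t,1])$ to
$\gamma(t)$ maps $C'$ continuously onto
$(C'\cap B)\cup(\gamma([s,t])\setminus B)$. This set is therefore connected,
and it contains $\gamma(s)$ and $\gamma(t)$. Hence
\begin{equation*}
\|\gamma(t)-\gamma(s)\|\leq\calH^1(C'\cap B)+(t-s)-\calH^1(\Gamma\cap B)\,,
\end{equation*}
and straightness gives
\begin{equation*}
\calH^1(\Gamma\cap B)-\calH^1(C'\cap B)\leq4\eta r\,\xi(4r)
\leq64\eta r\,\xi(r)\leq r\min\{1,\xi(r)\}\,.
\end{equation*}
This shows first that $\calH^1(C'\cap B)\geq r$, and then that
$\calH^1(\Gamma\cap B)\leq(1+\xi(r))\calH^1(C'\cap B)$.
\end{proof}

\section{Spiralling minimizers of weighted length in 2 dimensional rotund spaces}
\label{sec.7}

\begin{Empty}[Standing hypotheses]
We are given an admissible modulus $\delta$ with
$\int_0\log\log(1/\delta)=\infty$. The sequence $q_n=4^n\delta(2^{-n})$ is
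nonincreasing, and it tends to $0$ because the integral diverges. Multiplying
$\delta$ by a constant, we assume $q_2=1$. We identify $\R^2$ with the complex
plane, and with its dual through the Euclidean product $x\cdot y$. We write
$|x|$ for the Euclidean norm and $\hat x=x/|x|$.
\end{Empty}

\begin{Theorem}\label{spiral}
There is a norm on $X=\R^2$, with $\delta_X$ equivalent to $\delta$, that has
the following property. For every $0<\alpha<1$ there are a bounded weight
$w\geq1$, H\"older continuous of exponent $\alpha$, and a set $F$ of two
points, such that:
\begin{enumerate}
\item[(A)] Problem $(\calP)$ has a unique solution, which is a curve $\Gamma$
with $0\in\mathring\Gamma$;
\item[(B)] Each half of $\Gamma$ winds infinitely many times around $0$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Together with \ref{steiner}, this shows that \eqref{eq.loglog} is the exact
condition on the modulus for each H\"older exponent $\alpha<1$, although no
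condition is needed for $\alpha=1$. The curve $\Gamma$ is almost minimizing
outside $F$ for a multiple of $r^\alpha$, by \cite[Theorem 3.8]{DLM}. So the
assumption that the norm is $C^2$ cannot be omitted from the planar
differentiability theorem \cite[Theorem 7.7]{DLM}.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{spiral}]
For $n\geq2$ let $\|\cdot\|_n$ be the norm whose unit ball is the regular
polygon with vertices at the $2^n$-th roots of unity. As $1/\cos u\leq1+u^2$ on
$[0,1]$,
\begin{equation}\label{eq.polygon}
|x|\leq\|x\|_n\leq\frac{|x|}{\cos(\pi2^{-n})}\leq(1+10\cdot4^{-n})|x|\,.
\end{equation}
We define
\begin{equation*}
\|x\|=\sum_{n\geq2}(q_n-q_{n+1})\|x\|_n\,,
\end{equation*}
so that $|x|\leq\|x\|\leq\sqrt2\,|x|$. The dual norm is denoted $\|\cdot\|_*$.
A {\em sector of generation $n$} is a closed convex cone spanned by two
consecutive $2^n$-th roots of unity.

\claim{1}{Let $Q$ be a sector of generation $n\geq3$, let $v,v'\in S_X\cap Q$
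with $v$ interior to $Q$, and let $\|p\|_*=p\cdot v=1$. Then
$1-p\cdot v'\leq55\,\delta(2^{-n})$.}

The norms $\|\cdot\|_m$ with $m\leq n$ are linear on $Q$. Let
$\nu=q_{n+1}^{-1}\sum_{m>n}(q_m-q_{m+1})\|\cdot\|_m$. There is then a vector
$\tilde p$ such that
\begin{equation*}
\|x\|-p\cdot x=q_{n+1}\big(\nu(x)-\tilde p\cdot x\big)\qquad\text{for }x\in Q\,.
\end{equation*}
The convex function $\nu(x)-\tilde p\cdot x$ has the local minimum $0$ at $v$,
so it is nonnegative on $\R^2$. With $\eta=\pi2^{-n}$ we have
$|x|\leq\nu(x)\leq|x|/\cos\eta$. It follows that $|\tilde p|\leq1/\cos\eta$ and
$\tilde p\cdot\hat v\geq1$. Hence $|\tilde p|\geq1$, and $\tilde p$ makes an
angle at most $\eta$ with $v$, so at most $3\eta<\pi/2$ with $v'$. As
$|v'|\leq1$,
\begin{equation*}
1-p\cdot v'\leq q_{n+1}\Big(\frac1{\cos\eta}-\cos3\eta\Big)
\leq\tfrac{11}{2}\,\eta^2q_n\leq55\,\delta(2^{-n})\,,
\end{equation*}
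as claimed.\cqfd

\claim{2}{$\delta_X$ is equivalent to $\delta$.}

Let $x,y\in S_X$ with $\|x-y\|\geq\veps$. Then $|x|,|y|\in[1/\sqrt2,1]$ and
$\veps\leq2\|\hat x-\hat y\|\leq2\sqrt2\,|\hat x-\hat y|$. Therefore
\begin{equation*}
|x|+|y|-|x+y|=\frac{|x|\,|y|\,|\hat x-\hat y|^2}{|x|+|y|+|x+y|}
\geq\frac{\veps^2}{64}\,.
\end{equation*}
By \eqref{eq.polygon}, $\|x\|_n+\|y\|_n-\|x+y\|_n\geq\veps^2/128$ whenever
$2^{-n}\leq\veps/64$. The least such integer $m$ satisfies $2^{-m}>\veps/128$.
Summing over $n\geq m$ and using admissibility, we obtain
$2-\|x+y\|\geq q_m\veps^2/128\geq128\,\delta(\veps/128)$. Thus
$\delta_X\succeq\delta$. Conversely, in Claim \#1 take $v$ on the bisector of
$Q$ and $v'$ on its boundary. Then $\|v-v'\|\geq2^{-n}$, so
$\delta_X(2^{-n})\leq55\,\delta(2^{-n})$ for $n\geq3$, and
$\delta\succeq\delta_X$.\cqfd

A bounded H\"older function is H\"older for all smaller exponents. We may thus
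assume $\alpha\geq1/2$, and we put $\kappa=1/(1-\alpha)\geq2$.

\claim{3}{There are $K\geq36$ and even maps $v,p:[-\frac12,\frac12]\to\R^2$,
continuous except at $0$, with $\|v\|=\|p\|_*=p\cdot v=1$, such that a
continuous argument of $v(t)$ tends to $\infty$ as $t\downarrow0$, and such
that for $|s|\leq|t|$, $t\neq0$,
\begin{gather}
\|p(t)-p(s)\|_*\leq K\,\frac{|t-s|}{|t|}\,,\label{eq.p}\\
\bigg|\int_s^t\big(1-p(t)\cdot v(\rho)\big)\,d\rho\bigg|
\leq36\,|t-s|\,|t|^{\kappa-1}\,.\label{eq.defect}
\end{gather}}

The map $P(\vphi)=e^{i\vphi}/\|e^{i\vphi}\|_*$ is Lipschitz on $\R$. Let
$V(\vphi)$ be the unique point of $S_X$ with $P(\vphi)\cdot V(\vphi)=1$. Since
$S_X$ is a strictly convex curve, $V$ is continuous and has a continuous
nondecreasing argument $\vartheta$, with $|\vartheta(\vphi)-\vphi|<\pi/2$.

Let $t_0=1$ and $t_{j+1}=(t_j/2)^\kappa$. By induction
$t_j\geq\exp(-(2\kappa)^j)$. For $k\geq0$ let $n_k$ be the least $n\geq3$ with
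$\delta(2^{-n})\leq t_{2k+1}$. This sequence is nondecreasing and unbounded.
For large $k$, minimality gives
\begin{equation*}
2^{1-n_k}\geq\delta^{-1}(t_{2k+1})\geq\delta^{-1}\big(\exp(-(2\kappa)^{3k})\big)\,.
\end{equation*}
Hence $\sum_k2^{-n_k}=\infty$, by \ref{calculus}(C). Put $\beta_0=0$ and
$\beta_{k+1}=\beta_k+2\pi2^{-n_k}$. Then $\beta_k\to\infty$. Since $\beta_k$ is
a multiple of $2\pi2^{-n_k}$, the arguments in $[\beta_k,\beta_{k+1}]$ form a
sector of generation $n_k$. Define $\vphi_0\leq\vphi_1\leq\cdots$ by
\begin{equation*}
(\vphi_{2k},\vphi_{2k+1})=\vartheta^{-1}\big((\beta_k,\beta_{k+1})\big)\,.
\end{equation*}
Then $\vphi_j\to\infty$, $\vphi_{j+1}-\vphi_j\leq2\pi$, and
\begin{equation}\label{eq.step}
1-P(\vphi)\cdot V(\vphi')\leq55\,t_{j+1}\qquad
\text{for }\vphi,\vphi'\in[\vphi_j,\vphi_{j+1}]\,.
\end{equation}
For even $j$ this follows from Claim \#1 and continuity. For odd $j$, $V$ is
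constant on the interval and the left side vanishes.

Let $\psi:(0,1]\to\R$ be the continuous nonincreasing function with
$\psi(t_j)=\vphi_j$ that is affine on $[t_j/2,t_j]$ and constant on
$[t_{j+1},t_j/2]$, for every $j$. For $t\neq0$ set $v(t)=V(\psi(|t|))$ and
$p(t)=P(\psi(|t|))$, and let $v(0)=V(0)$, $p(0)=P(0)$. We have
$|\psi'(t)|\leq4\pi/t$. This gives \eqref{eq.p} when $|t-s|\leq|t|/2$, and
otherwise \eqref{eq.p} follows from $\|p\|_*=1$.

In proving \eqref{eq.defect} we may assume $t>0$. Let $j$ be the least integer
with $t\geq t_j/2$. Then $t^\kappa\geq t_{j+1}$ and
$\psi([t^\kappa,t])\subset[\vphi_j,\vphi_{j+1}]$. By \eqref{eq.step} the
integrand is at most $55t^\kappa\leq28t^{\kappa-1}$ for
$t^\kappa\leq|\rho|\leq t$, and it always lies in $[0,2]$. The interval
$(-t^\kappa,t^\kappa)$ contributes only if $s<t^\kappa\leq t/2$. Its
contribution is then at most $4t^\kappa\leq8(t-s)t^{\kappa-1}$.\cqfd

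Let $b=1/72$ and $\gamma(t)=\int_0^tv$ for $|t|\leq b$. By \eqref{eq.defect},
$\|\gamma(t)-\gamma(s)\|\geq|t-s|/2$. So $\gamma$ is the arclength
parametrization of a curve $\Gamma$, and we let $F=\{\gamma(-b),\gamma(b)\}$.
By \eqref{eq.defect} with $s=0$ and uniform rotundity, $\gamma(t)/t-v(t)\to0$
as $t\to0$. This proves (B).

We now construct the weight. Extend $\gamma^{-1}$ to a $2$-Lipschitz function
$\tau:X\to[-b,b]$, and put
\begin{equation*}
y(x)=x-\gamma(\tau(x))\,,\qquad h(x)=\min\{1,\|y(x)\|\}\,.
\end{equation*}
The function $h$ is $3$-Lipschitz and vanishes exactly on $\Gamma$. Let
$K_1=2^{\kappa+3}K$.

\claim{4}{If $c:[0,L]\to X$ is $1$-Lipschitz, $c(0)=\gamma(-b)$ and
$c(L)=\gamma(b)$, then
\begin{equation*}
2b\leq\int_0^L\big(1+K_1(h\circ c)^\alpha\big)\,.
\end{equation*}}

We calibrate on the closed set $E=\{x:h(x)\leq|\tau(x)|^\kappa\}$, which
contains $\Gamma$ and on which $h=\|y\|$. For $x\in E$ let
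\begin{equation*}
u(x)=\tau(x)+p(\tau(x))\cdot y(x)\,.
\end{equation*}
The only point of $E$ where $\tau$ vanishes is $0$. Let $x\neq x'$ belong to
$E$, with $t=\tau(x)$, $s=\tau(x')$ and $|s|\leq|t|$. Then $t\neq0$, and
\begin{equation*}
u(x)-u(x')=p(t)\cdot(x-x')+\int_s^t\big(1-p(t)\cdot v(\rho)\big)d\rho
+\big(p(t)-p(s)\big)\cdot y(x')\,.
\end{equation*}
Using \eqref{eq.p}, \eqref{eq.defect} and $h(x')\leq|t|^\kappa$, we get
\begin{equation}\label{eq.far}
|u(x)-u(x')|\leq\|x-x'\|+2K\,|t-s|\,|t|^{\kappa-1}\,.
\end{equation}
Writing instead $1-p(t)\cdot v(\rho)=(p(\rho)-p(t))\cdot v(\rho)$ and using
\eqref{eq.p} twice, we get
\begin{equation}\label{eq.near}
|u(x)-u(x')|\leq\|x-x'\|+K\,\frac{|t-s|}{|t|}\,\big(|t-s|+h(x')\big)\,.
\end{equation}
Recall that $|t-s|\leq2\|x-x'\|$. By \eqref{eq.far}, $u$ is Lipschitz on $E$,
and its pointwise Lipschitz constant at $0$ is at most $1$. By \eqref{eq.near},
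its pointwise Lipschitz constant at any other $x\in E$ is at most
\begin{equation*}
1+2K\,h(x)/|\tau(x)|\leq1+2K\,h(x)^\alpha\,,
\end{equation*}
because $h^{1-\alpha}\leq|\tau|$ on $E$.

The compact set $Z=c^{-1}(E)$ contains $0$ and $L$. Let $f=u\circ c$ on $Z$,
and let $f$ be affine on the closure of each component of $[0,L]\setminus Z$.
Then $f$ is Lipschitz, $f(L)-f(0)=2b$, and $|f'|\leq1+2K(h\circ c)^\alpha$
almost everywhere on $Z$. Consider a component $(\sigma,\sigma')$ of
$[0,L]\setminus Z$. On it,
$(h\circ c)^\alpha\geq|\tau\circ c|^{\kappa\alpha}=|\tau\circ c|^{\kappa-1}$.
Let $s$ and $t$, with $|s|\leq|t|$, be the values of $\tau\circ c$ at its
endpoints. On the quarter of the interval between $s$ and $t$ that is adjacent
to $t$ one has $|\rho|\geq|t|/2$. As $\tau\circ c$ is $2$-Lipschitz,
\begin{equation*}
|t-s|\,|t|^{\kappa-1}\leq2^{\kappa+1}\bigg|\int_s^t|\rho|^{\kappa-1}d\rho\bigg|
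\leq2^{\kappa+2}\int_\sigma^{\sigma'}|\tau\circ c|^{\kappa-1}
\leq2^{\kappa+2}\int_\sigma^{\sigma'}(h\circ c)^\alpha\,.
\end{equation*}
By \eqref{eq.far},
$|f(\sigma')-f(\sigma)|\leq\int_\sigma^{\sigma'}(1+K_1(h\circ c)^\alpha)$.
Adding the contributions of $Z$ and of all the components proves the
claim.\cqfd

Finally let $w=1+2K_1h^\alpha$. This weight is bounded and H\"older continuous
of exponent $\alpha$, and $\int_\Gamma w\,d\calH^1=2b$. Let $C$ be a continuum
containing $F$ with $\int_Cw\,d\calH^1\leq2b$. It has finite length, so it
contains a curve from $\gamma(-b)$ to $\gamma(b)$. If $c$ is the arclength
parametrization of this curve, Claim \#4 gives
\begin{equation*}
2b+K_1\int_0^L(h\circ c)^\alpha\leq\int_0^Lw\circ c\leq\int_Cw\,d\calH^1\leq2b\,.
\end{equation*}
Hence $h\circ c=0$, the curve is $\Gamma$, and $\calH^1(C\setminus\Gamma)=0$.
As in \ref{steiner}, this implies $C=\Gamma$, and (A) is proved.
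\end{proof}

\end{document}
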